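\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cla}[Thm]{Claim}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtext}[1]{\textbf{#1}}

\begin{document}

\title{The Height of Energy Barriers\\ in Random Regular XORSAT Landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random $k$-regular system of $n$ linear equations modulo 2 defines an
energy landscape on the Boolean hypercube. Kaski (2006) showed that this
landscape has $2^{\Omega(n)}$ local minima separated from the ground states
by $\Omega(n)$ energy barriers. We determine the height of the barriers and
the number of the minima asymptotically for large $k$.

The lowest walk between two ground states has maximum energy
\[
n\Bigl(\tfrac12-(1+o_k(1))\sqrt{\tfrac{\log k}{2k}}\Bigr).
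\]
For each fixed $0<\eta<1/2$ there are $\exp(n(H(\eta)-e^{-\Omega(k)}))$ local
minima of energy at most $\eta n$, where $H$ is the entropy function. All but
an exponentially small fraction of them are joined to the ground states at this
same height and no lower. The lower bound rests on extracting a short and
unlikely sequence of moves from an arbitrary low walk. The upper bound is a
second moment argument over the order in which the variables are flipped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Local search attacks a constraint satisfaction problem by changing one variable
at a time, usually with a preference for changes that leave fewer constraints
violated. A search that has settled in the wrong valley must climb before it
can descend to a solution. The present work asks how far it must climb.

We study linear systems $Ax\equiv 0\pmod 2$ in $n$ variables. A \dtext{state}
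is a 0/1 assignment $s$, its \dtext{energy} $E(s)$ is the number of equations
it violates, and a \dtext{ground state} is a state of energy zero. The
\dtext{distance} between states is the Hamming distance, and a \dtext{walk} is
a sequence of states with consecutive distances one. A \dtext{local minimum} is
a state of positive energy whose neighbors all have strictly higher energy.
The \dtext{saddle height} between two states is
\[
\Phi(s,t)=\min_{\text{walks from $s$ to $t$}}\ \ \max_{u\text{ on the walk}}E(u),
\]
and the \dtext{energy barrier} from $s$ to $t$ is $\Phi(s,t)-E(s)$.

For a small example, taken from \cite{Kask06}, let $A$ be the $4\times4$ matrix
with zeros on the diagonal and ones elsewhere. States with $0,1,2,3,4$ ones
have energies $0,3,2,1,4$. A state with three ones is a local minimum. Its
saddle height to the ground state is $3$, so the barrier is $2$.

An $n\times n$ 0/1 matrix is \dtext{$k$-regular} if each row and each column
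contains $k$ ones. A uniformly random such matrix defines a
\dtext{random $k$-regular landscape}. Writing each equation as $2^{k-1}$
clauses gives a satisfiable $k$-SAT instance with the same landscape.

Kaski \cite[Theorem 1]{Kask06} proved that, for each $k\ge3$ and with
probability arbitrarily close to one, there are $O(1)$ ground states, separated
from one another by $\Omega(n)$ barriers, and $2^{\Omega(n)}$ local minima
separated from all of them by $\Omega(n)$ barriers. The proof uses the
expansion of small sets of columns. It gives no matching upper bound for the
barriers, and it applies only to minima of small energy. We find the correct
height, including its second-order term, and show that it is shared by almost
all local minima up to any fixed energy density below $1/2$.

\subsection{Statement of Results}
Let $H(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$, with natural logarithms.
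For $0<\epsilon<1/4$, put
\[
h_-=n\Bigl(\frac12-(1+\epsilon)\sqrt{\frac{\log k}{2k}}\Bigr),\qquad
h_+=n\Bigl(\frac12-(1-\epsilon)\sqrt{\frac{\log k}{2k}}\Bigr),\qquad
r=\frac{n(\log k)^{3/2}}{2k}.
\]

\begin{Thm}[Saddle heights and local minima]
\label{thm:main}
For each $0<\epsilon<1/4$ there is a $k_0$ such that the following holds for
each fixed $k\ge k_0$ and $\eta\in[\epsilon,1/2-\epsilon]$. Let $\mathcal M$ be
the set of local minima of energy at most $\eta n$ in a random $k$-regular
landscape. With probability tending to $1$ as $n\to\infty$:
\begin{itemize}
\item[(i)] $\Phi(g,s)>h_-$ for every ground state $g$ and every state $s$ at
distance at least $r$ from $g$, and $h_-<\Phi(g,g')\le h_+$ for any two
distinct ground states $g,g'$;
\item[(ii)] $\bigl|\frac1n\log|\mathcal M|-H(\eta)\bigr|\le e^{-\epsilon^2k}$;
\item[(iii)] all but a fraction $e^{-n/(4k^2)}$ of the states $s\in\mathcal M$
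satisfy
\[
h_-<\Phi(s,g)\le h_+\quad\text{for every ground state $g$,}
\]
and also $\Phi(s,t)>h_-$ for every state $t$ at distance at least $r$ from $s$.
\end{itemize}
\end{Thm}

The barrier that separates such a minimum $s$ from the ground states is
therefore
\[
\frac n2-E(s)-(1\pm\epsilon)\,n\sqrt{\frac{\log k}{2k}}.
\]
Taking $\eta$ small gives barriers close to $n/2$. Taking $\eta$ close to $1/2$
gives nearly $2^n$ local minima, on the exponential scale, with linear
barriers. Moreover, a ball of radius $r$ contains at most
$\exp(n(\log k)^{5/2}/k)$ states. Hence $\mathcal M$ has a subset of size at
least $\exp(n(H(\eta)-(\log k)^3/k))$ in which all pairwise saddle heights lie
between $h_-$ and $h_+$. The deep valleys merge at essentially one level.

Theorem \ref{thm:main} requires $k$ to be large, and we do not estimate $k_0$.
For small $k$, such as $k=3$, it adds nothing to \cite{Kask06}.

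The two sides of the estimate come from the next two theorems. Both are stated
for the matrix $A$ of a random configuration (see \S\ref{sect:config}), and
$W(x)$ denotes the number of ones in $x$.

\begin{Thm}[Confinement]
\label{thm:lower}
Fix $0<\epsilon<1/4$. For all large $k$, all large $n$, and each
$y\in\GF(2)^n$, it holds with probability at least $1-e^{-n/k}$ that every walk
from\/ $0$ to a state of weight at least $r$ visits a state $x$ with
$W(Ax+y)>h_-$.
\end{Thm}

\begin{Thm}[Connection]
\label{thm:upper}
Fix $0<\epsilon<1/4$ and $p_0>0$, and let $k$ and then $n$ be large. Let $x$ be
a state of weight $pn\ge p_0n$. Condition on the row sums $k_1,\ldots,k_n$ of
the submatrix formed by the columns in the support of $x$. Suppose that at most
$(1/2-\epsilon)n$ of the $k_i$ are odd, and that
\begin{equation}
\label{eq:even}
|k_i-pk|\le k^{0.9}\quad\text{for all but at most $k^{-0.7}n$ rows $i$.}
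\end{equation}
Then $\Phi(0,x)\le h_+$ with conditional probability at least $1-e^{-n/k^2}$.
\end{Thm}

\subsection{Connections and Related Work}
The closest earlier result is that of Kaski \cite{Kask06}. We use his analysis
of the kernel, and his idea of producing local minima by first choosing the
violated equations and then solving for the state. Placke, Sommers, Breuckmann,
Rakovszky, and Khemani \cite{PSBR25} proved that the low-energy states of
sufficiently expanding codes, including diluted $p$-spin models with large $p$,
split into exponentially many clusters with extensive barriers. Their barriers
also come from expansion. Statistical physics studies of regular XORSAT include
\cite{BeRS21,FMRW01}, and Sommers and Huse \cite{SoHu26} estimate the escape
energies of a related code numerically and by the cavity method. To our
knowledge, matching upper and lower bounds for the barriers have not been proved
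before.

The quantity $\sqrt{2\log k/k}$, which is the value of $1-2E/n$ at our saddle
height, is known from mean-field spin glasses. It is the predicted large-$k$
location of the dynamical transition in the Ising $k$-spin model, and El Alaoui
\cite{ElAl24} proved shattering down to it. His argument bounds the energies on
a sphere around a \emph{typical} state of a given energy. A walk that leaves a
deep valley is free to use atypical states, and a union bound over one sphere
around a ground state gives only $n/2-O(n\log k/\sqrt k)$ for the saddle height.
In the spherical model, lower bounds for barriers follow from counting saddle
points \cite{AuBC13}. For random $k$-SAT, Wang, Yin, Yu, and Zhang \cite{WYYZ26}
connect almost all solutions by single flips up to the asymptotic reconstruction
threshold. That result concerns walks of energy zero.

As regards methods, union bounds over structured tuples of good states are the
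basis of the overlap gap approach \cite{GaSu17,HuSe25,Wein21}. There the tuple
is produced by a stable algorithm. Here it must be extracted from an arbitrary
walk, which is the purpose of Lemma \ref{lem:flag}. The upper bound uses a
truncated second moment, as in \cite{Tala00}, the Hoeffding decomposition
\cite{Hoef48}, and Frieze's device \cite{Frie90} of amplifying a small success
probability by concentration.

\subsection{Organization}
Conventions and tools are collected in \S\ref{sect:prelim}. Theorems
\ref{thm:lower} and \ref{thm:upper} are proved in \S\ref{sect:lower} and
\S\ref{sect:upper}, respectively. Theorem \ref{thm:main} is derived from them in
\S\ref{sect:topo}.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Conventions}
We identify a state with its support, so that $x+x'$ is a symmetric difference,
and we write $[T]=\{1,\ldots,T\}$. Throughout,
\[
\Lambda=\log k,\qquad m=\sqrt{2\Lambda/k},\qquad\text{so that}\qquad
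h_\pm=\tfrac n2\bigl(1-(1\mp\epsilon)m\bigr).
\]

\subsection{Asymptotics}
We fix $\epsilon$ and $p_0$, then take $k$ large, and then take $n$ large in
terms of $k$. Constants in $O(\cdot)$ depend only on $\epsilon$ and $p_0$. The
symbol $o(1)$ denotes a quantity that this choice makes arbitrarily small,
uniformly in all other parameters. The symbols $O_k(\cdot)$, $o_n(\cdot)$, and
$\poly(n)$ refer to $n\to\infty$ with $k$ fixed. An event holds
\dtext{with high probability} if its probability is $1-o_n(1)$.

We use Hoeffding's inequality \cite{Hoef63}: a sum of $c$ values in $[0,1]$,
sampled independently or without replacement, exceeds its mean by at least $z$
with probability at most $e^{-2z^2/c}$.

\subsection{The Configuration Model}
\label{sect:config}
Give each variable and each equation $k$ points. A \dtext{random configuration}
is a uniformly random bijection between the variable points and the equation
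points. The entry $A_{ij}$ counts the points of equation $i$ matched to variable
$j$, and products $Ax$ are taken modulo 2. For fixed $k$, the probability that
$A$ is a 0/1 matrix is bounded away from zero \cite{BeBK72}, and conditionally
on this event $A$ is a uniformly random $k$-regular matrix. Thus, statements that
hold with high probability transfer to random $k$-regular matrices.

We also allow $N\le n$ variables with $k$ points each, matched to $n$ equations
with $c_1,\ldots,c_n\le k$ points. If the variables carry labels, each equation
point inherits the label of its partner.

\begin{Lem}
\label{lem:iid}
Fix a labeling of the variables with $O_k(1)$ labels and empirical distribution
$\pi$. The expectation of a nonnegative function of the inherited labels is at
most $\poly(n)$ times its expectation for independent labels with law $\pi$.
\end{Lem}
\begin{proof}
The inherited labels are distributed as independent labels conditioned on having
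empirical distribution $\pi$. There are $\poly(n)$ possible empirical
distributions, and $\pi$ is a most likely one.
\end{proof}

We need two further known facts. The first is Azuma's inequality for bijections
(see \cite{Worm99}). If a function $\Psi$ of a uniformly random bijection between
two sets of size at most $kn$ changes by at most $4/n$ when two images are
exchanged, then
\begin{equation}
\label{eq:azuma}
\Pr\bigl[\,|\Psi-\E\Psi|\ge z\,\bigr]\le2\exp\bigl(-z^2n/(32k)\bigr).
\end{equation}
The second is Theorem 3 of \cite{Kask06}, together with Claims 9 and 11 in its
proof.

\begin{Thm}[Kaski]
\label{thm:kernel}
For fixed $k\ge3$, the kernel of a random $k$-regular matrix over\/ $\GF(2)$ has
expected size $O_k(1)$. With high probability, every kernel vector other than the
zero vector and the all-ones vector has weight within $n^{3/5}$ of $n/2$.
\end{Thm}

\section{Lower Bound for the Saddle Height}
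\label{sect:lower}

In this section we prove Theorem \ref{thm:lower}. Fix $y$, put $\nu=n/(2k)$, and
define the \dtext{length} and the \dtext{level} of a state by
\[
|x|=W(x)/\nu,\qquad f(x)=\frac1m\Bigl(1-\frac{2W(Ax+y)}n\Bigr).
\]
In this section, $x$ is \dtext{within $\ell$} of $x'$ if $|x+x'|\le\ell$. We use
the parameters
\[
\delta=\frac\epsilon4,\quad\omega=\frac{\epsilon\delta}{16},\quad
M=\Lambda^{3/4},\quad N_1=\lceil\Lambda^{0.8}\rceil,\quad
N_2=\lceil\Lambda^{0.85}\rceil,\quad D=\Lambda^{0.9},\quad R=\Lambda^{3/2}.
\]
We must rule out a walk from $0$ to length $R$ on which $f\ge1+\epsilon$.

The idea is as follows. Flipping the best set of unused variables of small length
$\lambda$ changes the level from $f$ to about $e^{-\lambda}f+\lambda$. This map
has its fixed point near $f=1$, so a walk that stays above $1+\epsilon$ should
have to be lucky again and again. However, the walk may be exponentially long,
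and it may regain level by undoing earlier flips. We therefore apply the union
bound to short sequences of moves, called traces, and then show
deterministically that every offending walk gives rise to a lucky trace.

\subsection{Traces}
Note that $nm^2=4\nu\Lambda$. Since $\lambda\log(2e/\lambda)\le2$, the number of
states of length $\lambda>0$ is at most
\begin{equation}
\label{eq:entropy}
\Bigl(\frac{en}{\lambda\nu}\Bigr)^{\lambda\nu}\le\exp\bigl(\nu(\lambda\Lambda+2)\bigr)
=\exp\bigl(nm^2(\lambda/4+o(1))\bigr).
\end{equation}

\begin{Lem}
\label{lem:tail}
Fix at most $\Lambda^2$ states $x_a$ with $\Lambda-1\le|x_a|\le R$, and reals
$w_a$ with $\sum_a|w_a|\le\Lambda^2$. Let $V=\sum_{a,b}w_aw_be^{-|x_a+x_b|}$.
Then, for every $z$,
\[
\Pr\Bigl[\sum_aw_af(x_a)\ge\frac V2+z\Bigr]\le\exp\bigl(-nm^2(z-o(1))\bigr).
\]
\end{Lem}
\begin{proof}
Put $X_i=m\sum_aw_a(-1)^{(Ax_a+y)_i}$, so that $\sum_iX_i=nm^2\sum_aw_af(x_a)$.
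Label each variable by its values in the states $x_a$. For independent labels,
the $X_i$ are independent, and a sum $x$ of one or two of the states satisfies
\[
\E(-1)^{(Ax)_i}=(1-|x|/k)^k=e^{-|x|}+O(1/k).
\]
Hence $\E X_i=O(m\Lambda^2/k)=o(m^2)$ and $\E X_i^2=m^2(V+o(1))$. Also
$|X_i|^3\le m^3\Lambda^6=o(m^2)$. Thus $\E e^{X_i}\le\exp(m^2(V/2+o(1)))$.
Now apply Lemma \ref{lem:iid} and Markov's inequality.
\end{proof}

A \dtext{step} is a pair of states $(u,v)$ with $\lambda=|u+v|\le\delta$. Its
\dtext{start} is $u$, its \dtext{block} is $u+v$, and its \dtext{gain} is
\[
G(u,v)=f(v)-e^{-\lambda}f(u)-\lambda.
\]
For a sequence of steps $(u_1,v_1),\ldots,(u_L,v_L)$ with blocks $\Delta_a$, let
$U_a$ be the union of $u_1,v_1,\ldots,u_a,v_a$, with $U_0=\emptyset$. The sequence
is a \dtext{trace} if
\begin{itemize}
\item[(T1)] $1\le L\le R$, $|U_L|\le R$, and $|u_a|\ge\Lambda$ for all $a$;
\item[(T2)] each $u_a\cap U_{a-1}$ is within $3D$ of one of $0,u_1,\ldots,u_{a-1}$;
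\item[(T3)] for $b<a$, either $u_a,u_b,v_b$ agree on $\Delta_a$, or $|u_a+u_b|\ge D$.
\end{itemize}
The \dtext{surplus} of a trace is
\[
\sum_{a=1}^LG(u_a,v_a)-\frac J2-\omega L,\qquad\text{where}\quad
J=\sum_{a=1}^L|u_a\setminus U_{a-1}|.
\]

\begin{Lem}
\label{lem:trace}
With probability at least $1-e^{-n/k}$, we have $f(x)\le M$ whenever
$\Lambda\le|x|\le R$, and no trace has positive surplus.
\end{Lem}
\begin{proof}
Lemma \ref{lem:tail} with one state and weight $M$ gives
$\Pr[f(x)\ge M]\le\exp(-nm^2(R/2-o(1)))$. By (\ref{eq:entropy}), the first
assertion fails with probability at most $\exp(-nm^2R/5)$.

Now fix a trace, let $\lambda_a=|\Delta_a|$, and give weight $1/2$ to $v_a$ and
weight $-e^{-\lambda_a}/2$ to $u_a$. In the sum $4V$, step $a$ paired with itself
contributes $1-e^{-2\lambda_a}\le2\lambda_a$. Let $b<a$. In the first case of (T3)
we have $|v_a+x|=|u_a+x|+\lambda_a$ for $x\in\{u_b,v_b\}$, so the pair $a,b$
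contributes zero. In the second case it contributes $O(e^{-D})$. As
$R^2e^{-D}=o(1)$, we get $V/2\le\sum_a\lambda_a/4+o(1)$. If the surplus is
positive, the weighted sum of levels exceeds $\sum_a\lambda_a/2+J/4+\omega L/2$.
By Lemma \ref{lem:tail}, this has probability at most
\[
\exp\Bigl(-nm^2\Bigl(\sum_a\frac{\lambda_a}4+\frac J4+\frac{\omega L}2-o(1)\Bigr)\Bigr).
\]

There are $\poly(n)$ choices for $L$, for the lengths of all the sets $\Delta_a$
and $u_a\setminus U_{a-1}$, and for the earlier states referred to in (T2). Given
these, (\ref{eq:entropy}) bounds the number of choices for the sets themselves by
$\exp(nm^2(\sum_a\lambda_a/4+J/4+o(L)))$. By (T2), each $u_a\cap U_{a-1}$ is then
specified by a subset of $U_{a-1}$ of length at most $3D$. The number of such
subsets is at most $(eR/(3D))^{3D\nu}=\exp(o(nm^2))$. So the second assertion
fails with probability at most $\exp(-nm^2\omega/3)$. Finally,
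$nm^2=2n\Lambda/k$.
\end{proof}

\subsection{Extracting Steps from a Walk}
The next lemma is deterministic.

\begin{Lem}
\label{lem:flag}
Let $f$ be any real function on states, let $B\subseteq[n]$, and let $N\ge1$ be an
integer. Consider a walk whose first state is contained in $B$ and whose last
state $x$ has $|x\setminus B|\ge N\delta$. Suppose that every state $x$ of the
walk has $f(x)\ge1+\epsilon$ and $f(x\cap B)\le M$. Then there are steps
$(u_1,v_1),\ldots,(u_N,v_N)$ with total gain at least $2\omega N-M$ such that,
for every $a$,
\begin{itemize}
\item[(F1)] $u_a\subseteq B_{a-1}$ and $\Delta_a\cap B_{a-1}=\emptyset$, where
$B_a=B\cup\Delta_1\cup\cdots\cup\Delta_a$ and $B_0=B$;
\item[(F2)] $x\cap B\subseteq u_a\subseteq x$ for some state $x$ of the walk.
\end{itemize}
\end{Lem}
\begin{proof}
Call a sequence of steps satisfying (F1) and (F2) a \dtext{flag}. A flag is
\dtext{admissible} if the sum of $G-2\omega$ over each of its initial segments is
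at least $-M$. It suffices to find an admissible flag with at least $N$ steps.
Let $q=\lfloor\delta\nu\rfloor$, and say that a flag with $t$ steps \dtext{covers}
$x$ if fewer than $q$ elements of $x$ lie outside $B_t$. A flag that covers the
last state of the walk has at least $N$ steps. We show by induction that every
state of the walk is covered by an admissible flag. The empty flag covers the
first state.

Suppose that an admissible flag with $t$ steps covers a state but not the next
state $x$. Then $x$ has exactly $q$ elements outside $B_t$. Put
$B_{t+1}=B_t\cup x$. The sets $x\cap B_i$, $i=0,\ldots,t+1$, grow from $x\cap B$
to $x$ by at most $q$ elements at a time. Choose indices
$0=i_0<i_1<\cdots<i_\ell=t+1$ by taking $i_{j}$ as large as possible such that
$z_j=x\cap B_{i_j}$ has at most $q$ more elements than $z_{j-1}$. Writing
$\lambda_j=|z_j\setminus z_{j-1}|$, we have $\lambda_j\le\delta$ and
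$\lambda_j+\lambda_{j+1}>\delta$.

For $0\le j<\ell$, let $\mathcal F_j$ consist of the first $i_j$ steps of the old
flag followed by $(z_j,z_{j+1}),\ldots,(z_{\ell-1},z_\ell)$. Each $\mathcal F_j$
is a flag that covers $x$. We show that one of them is admissible. Put
\[
S_j=\sum_{i=1}^j\bigl(G(z_{i-1},z_i)-2\omega\bigr),\qquad\theta_0=1+\epsilon/2.
\]
If $j<\ell$ and $f(z_i)\ge\theta_0$ for all $j<i<\ell$, then
\begin{equation}
\label{eq:climb}
S_\ell-S_j\ge1+\epsilon-\max\bigl(f(z_j),\theta_0\bigr)-2\omega.
\end{equation}
Indeed, replacing $f(z_j)$ by $\max(f(z_j),\theta_0)$ can only decrease the
left-hand side. After this replacement, term $i$ is at least
\[
f(z_i)-f(z_{i-1})+(1-e^{-\lambda_i})\theta_0-\lambda_i-2\omega
\ \ge\ f(z_i)-f(z_{i-1})+\frac{\epsilon\lambda_i}4-2\omega,
\]
by the choice of $\delta$. The differences telescope. The terms
$\epsilon\lambda_i/4-2\omega$ have nonnegative sums in consecutive pairs, by the
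choice of $\omega$, and at most one of them is left unpaired. This proves
(\ref{eq:climb}).

If the minimum of $S_0,\ldots,S_\ell$ is attained at some $j<\ell$, then the new
steps of $\mathcal F_j$ have nonnegative partial sums, so $\mathcal F_j$ is
admissible. Otherwise $S_\ell<S_j$ for all $j<\ell$. Then no $j<\ell$ has
$f(z_j)<\theta_0$, because for the last such $j$ inequality (\ref{eq:climb})
would give $S_\ell-S_j\ge\epsilon/2-2\omega>0$. Thus (\ref{eq:climb}) applies
with $j=0$, and $f(z_0)\le M$ gives $S_\ell\ge-M$. Hence all $S_j\ge-M$, and
$\mathcal F_0$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Assume the conclusions of Lemma \ref{lem:trace}, and suppose that a walk from $0$
reaches length $R$ with $f\ge1+\epsilon$ throughout. Stop it at the first state of
length greater than $R-1$. Then discard everything before the last state $x_0$ of
length at most $2\Lambda$. All remaining states have $2\Lambda-1\le|x|\le R$. The
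single step $(x_0,x_0)$ is a trace with surplus at least $-\Lambda-\omega$.

\begin{Cla}
\label{cla:extend}
A trace with $u_1=x_0$, $L\le R/4$, and $|U_L|\le R/4$ can be extended by
$N\in\{N_1,N_2\}$ steps so that the surplus grows by at least $\omega N/2$ and
$|U_L|$ grows by at most $N$.
\end{Cla}
\begin{proof}
Write $U=U_L$. Follow the walk from $x_0$ to the first state $x^*$ such that
either $|x^*\setminus U|\ge N_1\delta$, or $|x^*+u_a|\ge2D$ for all $a\le L$. Such
a state exists because the walk reaches length $R-1$. Every state $x$ up to and
including $x^*$ has $|x\setminus U|\le N_1\delta+1$ and is within $2D+1$ of some
$u_a$.

Suppose first that $|x^*\setminus U|\ge N_1\delta$. Apply Lemma \ref{lem:flag} to
the walk from $x_0$ to $x^*$, with $B=U$ and $N=N_1$. Its hypothesis holds since
$\Lambda\le|x\cap U|\le R$ for each state $x$ of this walk. Append the resulting
steps. By (F2), each new start is within $N_1\delta+1$ of a state of this walk,
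which gives (T1) and (T2). By (F1), each new block is disjoint from its start and
from all earlier states of the trace, which gives (T3). Also by (F1), $J$ does not
change. The surplus grows by at least $\omega N_1-M\ge\omega N_1/2$, and $|U|$
grows by at most $N_1\delta$.

Otherwise $|x^*\setminus U|<N_1\delta$, and $|x^*+u_a|\ge2D$ for all $a\le L$.
Translate the rest of the walk by $x^*$, and apply Lemma \ref{lem:flag} to the
function $x\mapsto f(x^*+x)$ with $B=\emptyset$ and $N=N_2$. This is allowed since
$f(x^*)\le M$ and $|x^*|+N_2\delta\le R-1$. Translate the resulting steps back and
append them. The first new start is $x^*$, and all new starts are within
$N_2\delta\le D$ of $x^*$. This gives (T1) and (T2). It also gives the second case
of (T3) for an old step and a new step. Two new steps satisfy the first case of
(T3), by (F1). Each new start after the first is contained in the union of the
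earlier states, so $J$ grows by less than $N_1\delta$. The surplus grows by at
least $\omega N_2-M-N_1\delta/2\ge\omega N_2/2$, and $|U|$ grows by at most
$(N_1+N_2)\delta\le N_2$.
\end{proof}

Apply Claim \ref{cla:extend} repeatedly, beginning with $(x_0,x_0)$. While the
surplus is nonpositive we have $L-1\le2(\Lambda+\omega)/\omega$ and
$|U_L|\le2\Lambda+L$. Both $L$ and $|U_L|$ are then $O(\Lambda)$, so the claim
remains applicable. We eventually obtain a trace with positive surplus, which
contradicts Lemma \ref{lem:trace}. This proves Theorem \ref{thm:lower}.\qed

\section{Upper Bound for the Saddle Height}
\label{sect:upper}

To prove Theorem \ref{thm:upper} we flip each variable of $x$ exactly once and look
for a good order. Specifying the time of a flip to precision $1/k$ provides entropy
about $\log k$ per variable, which is just what is needed to hold the level near
$1$. We first split the variables into about $k^\alpha$ pieces so that the states
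between the pieces are deep, and then order each piece. Put
\[
\alpha=\epsilon/100,\qquad\beta=k^{-0.05},\qquad\theta=1-\epsilon/4.
\]

Both stages take place in a \dtext{signed system}. This is a random configuration
with $N$ variables, in which equation $i$ has $c_i\le k$ points and a sign
$\sigma_i=\pm1$. The \dtext{bias} of a set $S$ of variables is
$b(S)=\frac1n\sum_i\sigma_i(-1)^{c_i(S)}$, where $c_i(S)$ counts the points of
equation $i$ matched into $S$.

\subsection{A Second Moment Estimate}
Fix $T=O_k(1)$ and integers $n_1,\ldots,n_T$ with sum $N$, each within $1$ of $N/T$.
A \dtext{labeling} gives label $t$ to exactly $n_t$ variables, and $S_t$ is the set
of variables with label at most $t$. An equation with $c$ points sees a word
$\tau\in[T]^c$ of inherited labels. For functions of a word, $\E$ and the norms
refer to the uniform distribution.

A \dtext{weight} is a function $w:[T]^c\to[1/2,2]$ whose conditional mean, given any
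one letter, is $1$. Give each equation a weight $w_i$ that depends only on its
\dtext{kind} $(c_i,\sigma_i)$. For a kind with $n'$ equations and weight $w$,
prescribe that each word $\tau$ be seen $n'T^{-c}w(\tau)+O_k(1)$ times. We can do
this so that label $t$ occurs exactly $kn_t$ times in total: by the condition on
weights, only $O_k(1)$ letters need to be altered after rounding. A labeling is
\dtext{typical} if the words seen have the prescribed multiplicities.

A \dtext{coupling} is a distribution $Q$ on $[T]^2$ with uniform marginals. Let
$I(Q)$ be its relative entropy with respect to the uniform distribution $P$ on
$[T]^2$. Under $\E_Q$, the pairs of corresponding letters of two words $\tau,\tau'$
are independent with law $Q$.

\begin{Lem}
\label{lem:second}
Suppose that for every coupling $Q$ there are weights $w_i'$, depending only on $Q$
and the kind of $i$, such that for all $i$
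\begin{equation}
\label{eq:criterion}
\log\E_Q\bigl[w_i(\tau)w_i'(\tau')\bigr]+\E\Bigl[w_i\log\frac{w_i}{w_i'}\Bigr]
\le\frac Nn\,I(Q)+k^{-8}.
\end{equation}
Then the number $Z$ of typical labelings satisfies
$0<\E Z^2\le\exp(2k^{-8}n)(\E Z)^2$.
\end{Lem}
\begin{proof}
Let $\mathcal K=\sum_i\E[w_i\log w_i]$. For a fixed labeling, all arrays of words
with the correct label counts are equally likely, and there are at most $T^{kN}$ of
them. By Stirling's formula, at least $T^{kN}e^{-\mathcal K}/\poly(n)$ have the
prescribed multiplicities. Thus $\E Z\ge T^Ne^{-\mathcal K}/\poly(n)$.

Group pairs of labelings by their joint empirical distribution. There are
$\poly(n)$ groups, and each distribution is within $O_k(1/n)$ of a coupling $Q$. The
corresponding group contains at most $T^{2N}\exp(-NI(Q)+o_n(n))$ pairs. If both
labelings of a pair are typical, and equation $i$ sees the words $\tau^i$ and
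$\tau'^i$, then
\[
\prod_iw_i(\tau^i)w_i'(\tau'^i)
=\exp\Bigl(2\mathcal K-\sum_i\E\Bigl[w_i\log\frac{w_i}{w_i'}\Bigr]+O_k(1)\Bigr).
\]
By Lemma \ref{lem:iid}, the expectation of this product is at most
$\poly(n)\prod_i\E_Q[w_i(\tau)w_i'(\tau')]$. Markov's inequality and
(\ref{eq:criterion}) show that both labelings are typical with probability at most
$\exp(-2\mathcal K+NI(Q)+k^{-8}n+o_n(n))$. Now sum over the pairs.
\end{proof}

We build weights from parities. For $0\le t\le T$, let $s_t(j)=-1$ if $j\le t$ and
$s_t(j)=1$ otherwise, and put
\[
\chi_t(\tau)=\prod_{e=1}^cs_t(\tau_e),\qquad\mu_t=1-\frac{2t}T,\qquad
x_t=\frac{\min(t,T-t)}T.
\]
Thus $|\mu_t|=1-2x_t$. A typical labeling has
\begin{equation}
\label{eq:bias}
b(S_t)=\frac1n\sum_i\sigma_i\E[w_i\chi_t]+o_n(1).
\end{equation}
For a function $Y$ of a word, let
\[
Y^\circ=Y-\E Y-\sum_e\bigl(\E[Y\mid\tau_e]-\E Y\bigr).
\]
The map $Y\mapsto Y^\circ$ is an orthogonal projection, and $Y^\circ$ has conditional
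mean zero given any one letter.

Given $Q,t,t'$, let $\rho$ be the mean of $s_t(j)s_{t'}(j')$ for $(j,j')$ with law
$Q$, and let $a=\mu_t\mu_{t'}$. Expand $\chi_t=\prod_e(\mu_t+(s_t(\tau_e)-\mu_t))$.
The projection removes the terms with at most one centered factor, and terms on
different sets of letters are uncorrelated. Hence
\begin{equation}
\label{eq:gamma}
\Gamma_Q(t,t'):=\E_Q\bigl[\chi_t^\circ(\tau)\chi_{t'}^\circ(\tau')\bigr]
=\rho^c-a^c-ca^{c-1}(\rho-a).
\end{equation}
We write $\Gamma_=$ for the coupling with $j=j'$, which has $\rho=1-2|t-t'|/T$.

Let $\varphi(u,v)=u\log(u/v)-u+v$. Taylor's theorem gives
\begin{equation}
\label{eq:phi}
\frac{(u-v)^2}{2\max(u,v)}\le\varphi(u,v)\le\frac{(u-v)^2}{2\min(u,v)}.
\end{equation}
The log-sum inequality gives, for disjoint sets $\mathcal R_j\subseteq[T]^2$,
\begin{equation}
\label{eq:logsum}
I(Q)\ge\sum_j\varphi\bigl(Q(\mathcal R_j),P(\mathcal R_j)\bigr).
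\end{equation}
Cut $[T]$ at $t$ and at $t'$, and let $\mathcal R$ be the product of the two shorter
sides. Then $|\rho-a|=4|Q(\mathcal R)-P(\mathcal R)|$, and both masses are at most
$x_{t'}$. Therefore
\begin{equation}
\label{eq:pinsker}
|\rho-a|\le4x_{t'},\qquad(\rho-a)^2\le32\,x_{t'}I(Q).
\end{equation}

\subsection{Ordering One Piece}

\begin{Lem}
\label{lem:piece}
Consider a signed system in which $\bar c=kN/n$ lies between $p_0k^{1-\alpha}/4$ and
$2k^{1-\alpha}$. Call equation $i$ \dtext{regular} if
$|c_i-\bar c|\le k^{-0.09}\bar c$. Suppose that all but at most $k^{-0.6}n$ equations
are regular, and that both the empty set and the set of all variables have bias at
least $\beta$. Then, with probability at least $\exp(-2k^{-8}n)$, the variables can
be ordered so that every initial segment has bias at least $(1-\epsilon/2)m$.
\end{Lem}

The proof takes up the rest of this subsection. Let
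\[
T=k^2,\qquad\gamma=\theta m\bar c/T,\qquad
F_0=\{t:x_t\ge\Lambda^{0.9}/\bar c\},\qquad
Y_F=\gamma\sum_{t\in F}\chi_t\quad(F\subseteq F_0).
\]
Below, $(c,\sigma)$ is the kind of a regular equation, so $c=(1+o(1))\bar c$.

\begin{Cla}
\label{cla:weights}
For each $F\subseteq F_0$ there is a weight $w_F$ with $\|w_F-1\|_\infty=o(1)$ and
$\|w_F-1-\sigma Y_F^\circ\|_2\le k^{-20}$.
\end{Cla}
\begin{proof}
Fix a positive integer $j$. For $t_1\le\cdots\le t_{2j}$, put
$z=\sum_i(t_{2i}-t_{2i-1})/T$. Then
\[
\Bigl|\E\prod_i\chi_{t_i}\Bigr|=|1-2z|^c\le e^{-2cz}+e^{-2c(1-z)}.
\]
Here $Tz$ is a sum of $j$ gaps and $T(1-z)$ is the sum of the other $j+1$ gaps,
including the two at the ends. Since $\sum_{i\ge0}e^{-2ci/T}\le T/c$, the sum of the
right-hand side over all such tuples is at most
$T^j(T/c)^j+T^{j-1}(T/c)^{j+1}$. It follows that $\|Y_F\|_{2j}\le C_jm\sqrt c$, with
$C_j$ depending only on $j$.

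Next, $|\E Y_F|$ and each $|\E[Y_F\mid\tau_e]-\E Y_F|$ are at most
$2\gamma\sum_t|\mu_t|^{c-1}=O(m)$. The $c$ centered terms are independent, so by
Hoeffding's inequality $Y_F-Y_F^\circ$ satisfies the same moment bound, with a larger
$C_j$. Thus $\|Y_F^\circ\|_{2j}=O(C_jk^{-\alpha/2}\sqrt\Lambda)$.

Let $U$ equal $Y_F^\circ$ where $|Y_F^\circ|>k^{-\alpha/4}$, and zero elsewhere.
Choosing $j$ large in terms of $\alpha$ gives $\|U\|_2\le k^{-20}$. Set
$w_F=1+\sigma(Y_F^\circ-U^\circ)$. The required $L^2$ bound holds because
$\|U^\circ\|_2\le\|U\|_2$. The uniform bound holds because
$|Y_F^\circ-U|\le k^{-\alpha/4}$ and $|U-U^\circ|\le(2c+1)T\|U\|_1=o(1)$.
\end{proof}

Give each regular equation the weight $w=w_{F_0}$, and each other equation the
weight $1$.

We record an estimate for $\Gamma_=$. If $|t-t'|>T/2$, then $|\rho|\le1-2x_{t'}$.
Also $\sum_{t'\in F_0}(2+4cx_{t'})(1-2x_{t'})^{c-1}=o(T/c)$. By (\ref{eq:gamma}) and
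(\ref{eq:pinsker}), for every $t$ and every $F\subseteq F_0$,
\begin{equation}
\label{eq:row}
\sum_{t'\in F}\Gamma_=(t,t')
=\sum_{t'\in F,\ |t-t'|\le T/2}\Bigl(1-\frac{2|t-t'|}T\Bigr)^c+o(T/c).
\end{equation}
The sum on the right lies between $0$ and $(1+o(1))T/c$. It equals $(1+o(1))T/c$ if
$F=F_0$ and $x_t\ge2\Lambda^{0.9}/\bar c$.

\begin{Cla}
\label{cla:typical}
A typical labeling has $b(S_t)\ge(\theta-o(1))m$ for all $t$.
\end{Cla}
\begin{proof}
By (\ref{eq:bias}) and Claim \ref{cla:weights},
\[
b(S_t)=\frac1n\sum_i\sigma_i\mu_t^{c_i}
+\frac\gamma n\sum_{i\text{ regular}}\ \sum_{t'\in F_0}\Gamma_=(t,t')+o(m).
\]
By (\ref{eq:row}), the second term is always at least $-o(m)$, and it equals
$(\theta+o(1))m$ if $x_t\ge2\Lambda^{0.9}/\bar c$.

Consider the first term. The irregular equations contribute $O(k^{-0.6})=o(m)$. If
$x_t>\Lambda^2/\bar c$, the whole term is $o(m)$. If $x_t\le\Lambda^2/\bar c$, then
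$|\mu_t|^{c_i}=|\mu_t|^{\bar c}(1+O(k^{-0.09}\Lambda^2))$ for regular $i$. Using the
bias of the empty set if $t\le T/2$, and that of the full set otherwise, we see that
the first term is at least $\beta|\mu_t|^{\bar c}/2-o(m)$. Thus it is always at least
$-o(m)$. For $x_t\le2\Lambda^{0.9}/\bar c$ we have $|\mu_t|^{\bar c}=k^{-o(1)}$, so
the first term exceeds $2m$.
\end{proof}

It remains to verify (\ref{eq:criterion}). Fix $Q$, write $I=I(Q)$, and put
$\zeta=\Lambda^{1/2}/\bar c$. Let $C$ be the set of $t'\in F_0$ such that
$|\rho|\ge1-2\zeta$ for some $t$. These are the times at which the second labeling
nearly repeats a cut of the first. We take $w'=w_F$ with $F=F_0\setminus C$ for
regular equations, and $w'=1$ for the others. Irregular equations then satisfy
(\ref{eq:criterion}) trivially.

\begin{Cla}
\label{cla:close}
$I\ge(1-o(1))\dfrac{|C|}T\log\bar c$.
\end{Cla}
\begin{proof}
Let $\kappa=\Lambda^{3/4}/\bar c$. Choose $t_1'<\cdots<t_J'$ in $C$ greedily from the
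left, with gaps at least $\kappa T$. Then $|C|\le J(\kappa T+1)$. Put $t_0'=0$ and
$t_{J+1}'=T$. The $J+1$ intervals $(t_i',t_{i+1}']$ have lengths $\ell_iT$ with
$\ell_i\ge\kappa$.

For each $i$ there is a set $X_i\subseteq[T]$, an initial or final segment, such that
the events $j\in X_i$ and $j'\le t_i'$ differ with $Q$-probability at most $\zeta$.
Here $X_0=\emptyset$ and $X_{J+1}=[T]$. The rectangles
$\mathcal R_i=(X_{i+1}\setminus X_i)\times(t_i',t_{i+1}']$ are disjoint. Since
$\zeta=o(\kappa)$, they have $Q(\mathcal R_i)=(1-o(1))\ell_i$ and
$P(\mathcal R_i)=(1+o(1))\ell_i^2$.

At least $J$ of the $\ell_i$ are at most $1/2$. Each of these contributes
\[
(1-o(1))\,\ell_i\bigl(\log(1/\ell_i)-1+\ell_i\bigr)\ge(1-o(1))\,\kappa\log(1/\kappa)
\]
to (\ref{eq:logsum}), by concavity on $[\kappa,1/2]$. Finally,
$\log(1/\kappa)=(1-o(1))\log\bar c$.
\end{proof}

\begin{Cla}
\label{cla:far}
$\gamma^2\sum_{t\in F_0,\,t'\in F}|\Gamma_Q(t,t')|\le o(\bar c/k)\,I+k^{-10}$.
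\end{Cla}
\begin{proof}
Let $\rho^*=\max(|a|,|\rho|)$. For $t'\in F$ we have $\rho^*\le1-2\zeta$, and so
$(\rho^*)^{c-2}\le e^{-\sqrt\Lambda}$. Taylor's theorem applied to (\ref{eq:gamma})
gives
\begin{equation}
\label{eq:taylor}
|\Gamma_Q(t,t')|\le\tfrac12c^2(\rho-a)^2(\rho^*)^{c-2}.
\end{equation}
Let $\xi=\Lambda^2/\bar c$. Pairs with $\rho^*<1-2\xi$ have
$(\rho^*)^{c-2}\le e^{-\Lambda^2}$, and together they contribute at most $k^{-10}$.
Each remaining pair has $|x_t-x_{t'}|\le\xi$, so each $t'$ occurs in $O(\xi T)$ of them.

There are $O(\xi T)$ values of $t'$ with $x_{t'}\le2\xi$. For these, (\ref{eq:pinsker})
and (\ref{eq:taylor}) give $|\Gamma_Q|=O(c^2\xi e^{-\sqrt\Lambda}I)$. Their total
contribution is
\[
O\bigl(\gamma^2T^2c^2\xi^3e^{-\sqrt\Lambda}I\bigr)
=O\bigl(m^2\bar c\,\Lambda^6e^{-\sqrt\Lambda}I\bigr)=o(\bar c/k)\,I.
\]

In a remaining pair with $x_{t'}>2\xi$ we have $|a|\le1-2x_{t'}$ and $|\rho|\ge1-2\xi$.
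Hence $|\rho-a|\ge x_{t'}$, and (\ref{eq:pinsker}) gives $x_{t'}\le32I$. At most $64IT$
values of $t'$ can therefore occur. For each such pair,
\[
|\Gamma_Q|\le|\rho|^c+(1+4cx_{t'})(1-2x_{t'})^{c-1}\le2e^{-\sqrt\Lambda}.
\]
Their total contribution is $O(\gamma^2T^2\xi e^{-\sqrt\Lambda}I)=o(\bar c/k)\,I$.
\end{proof}

Weights have mean $1$. So Claims \ref{cla:weights} and \ref{cla:far}, with the
Cauchy--Schwarz inequality, give
\[
\log\E_Q[w(\tau)w'(\tau')]\le\E_Q\bigl[(w(\tau)-1)(w'(\tau')-1)\bigr]
\le o(\bar c/k)\,I+2k^{-10}.
\]
Moreover, $\E[w\log(w/w')]=\E\varphi(w,w')$. By (\ref{eq:phi}), Claim
\ref{cla:weights}, and (\ref{eq:row}), this is at most
\[
\frac{1+o(1)}2\,\|Y_C^\circ\|_2^2+k^{-10}
\le\frac{1+o(1)}2\,\gamma^2|C|\frac Tc+k^{-10}
=(\theta^2+o(1))\,\frac{\bar c}k\,\frac{|C|}T\,\Lambda+k^{-10}.
\]
We have $\log\bar c=(1-\alpha+o(1))\Lambda$, $\theta^2<1-\alpha$, and $\bar c/k=N/n$.
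Thus Claim \ref{cla:close} yields (\ref{eq:criterion}).

By Lemma \ref{lem:second} and the inequality $\Pr[Z>0]\ge(\E Z)^2/\E Z^2$, a typical
labeling exists with probability at least $\exp(-2k^{-8}n)$. Order the variables by
label, breaking ties arbitrarily. Flipping variables of a single label changes the bias
by at most $2k(N/T+1)/n=o(m)$. Lemma \ref{lem:piece} now follows from Claim
\ref{cla:typical}.\qed

\subsection{Proof of Theorem \ref{thm:upper}}
After the conditioning, the $N=pn$ variables of $x$ form a signed system with $c_i=k_i$
and $\sigma_i=1$. Here $b(S)=1-2E(S)/n$. Let $\Psi$ be the maximum, over all orders of
these variables, of the minimum bias of an initial segment. It suffices to show that
$\Psi\ge(1-\epsilon)m$ with probability at least $1-e^{-n/k^2}$.

We now use labelings with $T=\lceil k^\alpha\rceil$. Give each equation with
$|k_i-pk|\le k^{0.9}$ the weight
\[
w=1+2\beta\sum_{t=1}^{T-1}\chi_t^\circ,
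\]
and give the others weight $1$. For the former equations, $(1-1/T)^{c}$ is smaller than
every fixed power of $1/k$. So for $0<t,t'<T$ we have $\chi_t^\circ=\chi_t+O(k^{-20})$
and $\Gamma_Q(t,t')=\rho^c+O(k^{-20})$. In particular, $w$ is a weight, because
$\beta T=o(1)$.

We check (\ref{eq:criterion}) with $w'=w$. Its left-hand side is at most
$4\beta^2\sum_{t,t'}|\Gamma_Q(t,t')|$. If $|\rho|\le1-1/T$ for all pairs $t,t'$, this is
at most $k^{-8}$. Otherwise some pair has $|\rho-a|\ge1/T$, so that
$I(Q)\ge1/(16T^2)$ by (\ref{eq:pinsker}). The left-hand side is then at most
$8\beta^2T^2\le pI(Q)$, since $\beta^2T^4=o(1)$. Thus Lemma \ref{lem:second} applies to
the number $Z$ of typical labelings.

Fix a labeling, and condition on an array of words that makes it typical. For $0<t<T$ we
have $\E[w\chi_t]=2\beta+O(k^{-10})$, so (\ref{eq:even}) and (\ref{eq:bias}) give
$b(S_t)\ge\beta$. Also $b(S_0)=1$ and $b(S_T)\ge2\epsilon$.

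The variables with label $t$ form a signed system whose signs are the parities of the
equations at $S_{t-1}$. These $T$ systems are conditionally independent, and each has
$\bar c=pk/T+o_n(1)$. Since $w\le2$, Hoeffding's inequality shows that all but
$k^{-0.7}n$ equations have $k_i/T\pm k^{0.8}$ points with label $t$. Together with
(\ref{eq:even}), this shows that all but $k^{-0.6}n$ equations of each system are regular.
By Lemma \ref{lem:piece}, all $T$ pieces can be ordered with bias at least
$(1-\epsilon/2)m$ with conditional probability at least $\exp(-2Tk^{-8}n)$.

Let $Z'\le Z$ count the typical labelings for which all pieces can be so ordered. Then
\[
\Pr\bigl[\Psi\ge(1-\epsilon/2)m\bigr]\ge\Pr[Z'>0]\ge\frac{(\E Z')^2}{\E Z^2}
\ge\exp\bigl(-(4T+2)k^{-8}n\bigr)\ge e^{-n/k^2}.
\]
Exchanging two images of the bijection changes every bias, and hence $\Psi$, by at most
$4/n$. By (\ref{eq:azuma}),
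\[
\Pr\bigl[\,|\Psi-\E\Psi|\ge\epsilon m/4\,\bigr]
\le2\exp\Bigl(-\frac{\epsilon^2\Lambda n}{256k^2}\Bigr)<e^{-n/k^2}.
\]
Comparing the last two displays gives $\E\Psi\ge(1-3\epsilon/4)m$. The last display then
proves Theorem \ref{thm:upper}.\qed

\section{Topographical Properties}
\label{sect:topo}

We now prove Theorem \ref{thm:main}. By Theorem \ref{thm:kernel} we may assume that there
are at most $n$ ground states, and that each ground state other than $0$ and the all-ones
vector has weight between $n/3$ and $2n/3$.

\subsection{Counting Local Minima}
At most $e^{nH(\eta)}$ vectors $y$ have weight at most $\eta n$, and each equals $As$ for
at most $n$ states $s$. This gives the upper bound in (ii).

For the lower bound, call a column of $A$ \dtext{unstable} for $y$ if at least $k/2$ of its
ones lie in rows where $y$ is $1$. If $y\ne0$ has no unstable column, then every solution
of $As=y$ is a local minimum. Deleting ones from $y$ cannot create an unstable column.

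Choose $y$ uniformly among the vectors of weight $\lfloor\eta n\rfloor$. By Hoeffding's
inequality, each column is unstable with probability at most $e^{-2\epsilon^2k}$. So at
least half of these vectors have at most $2ne^{-2\epsilon^2k}$ unstable columns. From each
of them, delete all ones in rows that meet an unstable column.

The quotient of $\GF(2)^n$ by the column space of $A$ has dimension at most $\log_2n$. The
class of the remaining vector is a sum of classes of unit vectors from its support. A
minimal such sum is linearly independent, so it has at most $\log_2n$ terms. Deleting the
corresponding ones moves the vector into the column space.

The result is a nonzero vector in the column space with no unstable column. It differs from
$y$ in at most $3kne^{-2\epsilon^2k}$ positions. Therefore
\[
|\mathcal M|\ge\frac12\binom n{\lfloor\eta n\rfloor}
\exp\bigl(-nH(3ke^{-2\epsilon^2k})\bigr)
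\ge\exp\bigl(n(H(\eta)-e^{-\epsilon^2k})\bigr),
\]
which establishes (ii).

\subsection{Saddle Heights}
Define $p_0<1/4$ by $H(p_0)=H(\epsilon)/2$. Call a state \dtext{central} if its weight lies
between $p_0n$ and $(1-p_0)n$. The probabilities and expectations below are computed for a
random configuration. The resulting high-probability statements transfer as in
\S\ref{sect:config}.

With high probability, every state satisfies (\ref{eq:even}). Indeed, by Lemma
\ref{lem:iid} and Hoeffding's inequality, a union bound over states and sets of rows bounds
the probability of failure by
\[
\poly(n)\,4^n\bigl(2e^{-2k^{0.8}}\bigr)^{k^{-0.7}n}=o_n(1).
\]
Next, for a central state $x$ and any $y$, Lemma \ref{lem:iid} gives
\[
\Pr[Ax=y]\le\poly(n)\,2^{-n}\bigl(1+(1-2p_0)^k\bigr)^n.
\]
Call $x$ \dtext{stranded} if it is central, satisfies (\ref{eq:even}), and has
$\Phi(0,x)>h_+$. Let $W(y)\le\eta n$. The row sums $k_i$ determine $Ax$, so by Theorem
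\ref{thm:upper} the expected number of stranded solutions of $Ax=y$ is at most
\begin{equation}
\label{eq:stranded}
\poly(n)\bigl(1+(1-2p_0)^k\bigr)^ne^{-n/k^2}\le e^{-0.9n/k^2}.
\end{equation}

To establish (i), note that adding a ground state to all states preserves energies and
distances. Theorem \ref{thm:lower} with $y=0$ thus gives $\Phi(g,s)>h_-$ whenever $s$ is at
distance at least $r$ from a ground state $g$. This includes the case where $s$ is another
ground state. By (\ref{eq:stranded}) with $y=0$, with high probability every central ground
state $g$ has $\Phi(0,g)\le h_+$. The all-ones vector is a ground state only for even $k$,
and then Theorem \ref{thm:upper} applies to it directly, with all $k_i=k$. Since
$\Phi(g,g')=\Phi(0,g+g')$, this proves (i).

To establish (iii), we discard three classes of states of energy at most $\eta n$.
\begin{itemize}
\item[(a)] States that are not central or are at distance less than $r$ from a ground
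state. There are at most $2e^{nH(p_0)}+ne^{nH(r/n)}\le3e^{nH(\eta)/2}$ of these.
\item[(b)] Stranded states. By (\ref{eq:stranded}) and Markov's inequality, with high
probability there are at most $\exp(nH(\eta)-n/(2k^2))$ of these.
\item[(c)] States $s$ such that the conclusion of Theorem \ref{thm:lower} fails for $y=As$.
The expected number of such vectors $y$ is at most $\exp(nH(\eta)-n/k)$. So with high
probability there are at most $n\exp(nH(\eta)-n/(2k))$ of these states.
\end{itemize}
By (ii), the discarded states make up at most a fraction $e^{-n/(4k^2)}$ of $\mathcal M$.

Let $s\in\mathcal M$ be any other state, and let $y=As$. Since $E(s+x)=W(Ax+y)$ and $s$ is
not in class (c), we have $\Phi(s,t)>h_-$ for every $t$ at distance at least $r$ from $s$.
Since $s$ is not in class (a), this applies to every ground state. Finally, $s$ is central
and not stranded, so
\[
\Phi(s,g)\le\max\bigl(\Phi(s,0),\Phi(0,g)\bigr)\le h_+
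\]
for every ground state $g$. This establishes (iii) and completes the proof of Theorem
\ref{thm:main}.\qed

\end{document}
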